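# A uniform Donaldson theorem for degenerating Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that theta functions give balanced embeddings along a maximal degeneration of principally polarized abelian varieties. We treat arbitrary polarized Calabi–Yau manifolds. In any algebraic family, the potentials balanced against the Calabi–Yau measure converge to the Ricci-flat potential at an explicit rate, uniformly over the base after a logarithmic rescaling. Along any maximal degeneration, every valuatively independent basis becomes asymptotically balanced after rescaling by powers of $|t|$. For balancing against the Fubini–Study measure, the uniform theorem is false in every dimension $n\ge2$.

## 1. Introduction

A Calabi–Yau manifold is here a connected projective $n$-fold $X$ with trivial canonical bundle. Let $\nu$ be the probability measure proportional to $|\Omega\wedge\bar\Omega|$, and let $L$ be ample. We write metrics on $L$ additively, so that $dd^c\psi\in c_1(L)$, and put $\mathrm{MA}(\psi)=(dd^c\psi)^n/(L^n)$. The Ricci-flat potential $\varphi$ solves $\mathrm{MA}(\varphi)=\nu$.

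A basis $\sigma=(\sigma_1,\dots,\sigma_N)$ of $H^0(X,kL)$ is *$\mu$-balanced* if
$$\int_X\frac{\sigma_i\bar\sigma_j}{|\sigma|^2}\,d\mu=\frac{\delta_{ij}}N .$$
Its potential is $k^{-1}\log|\sigma|^2$. There are two standard choices of $\mu$.

- For $\mu=\nu$ and $kL$ very ample, a balanced basis exists and is unique up to scalars and unitary matrices [BLY, D2]. We call its potential $\varphi_k$.
- For $\mu=\mathrm{MA}(k^{-1}\log|\sigma|^2)$ we say *Chow-balanced* [Z, D1], and write $\varphi_k^{\rm Ch}$.

On an abelian variety the theta basis is balanced in both senses, because the Heisenberg representation is irreducible.

### Known results

On a fixed manifold, $\varphi_k\to\varphi$ modulo constants [K, BBGZ]. The same holds for $\varphi_k^{\rm Ch}$ if there are no holomorphic vector fields [D1]. Siebert asked whether this has a version for degenerating families, and whether theta functions give the balanced embeddings (see [WZ, §1]).

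- Wang and Zhang [WZ] treated maximal degenerations of principally polarized abelian varieties.
- Goto [G] treated totally degenerate abelian varieties with any polarization. He identified the non-Archimedean limit and proved an error bound $O(k^{-2}|\log|t||)$, on a disc that may depend on $k$. He raised the Calabi–Yau case.
- The preprint [P] describes large complex structure limits of $\nu$-balanced potentials by norms that are diagonal in a monomial basis, with equal-volume weights on the skeleton. I know only an excerpt of [P], and claim no novelty for that description in the families it treats. Related numerics appear in [BHJMM].
- For general one-parameter degenerations, Li proved a uniform Skoda inequality [L1] and convergence of the Ricci-flat potentials to the non-Archimedean one [L2].

### New results

**Theorem A.** *Let $S\subset\mathbb C^q$ be a closed algebraic subvariety. Let $X\to S$ be a smooth projective family of Calabi–Yau $n$-folds, with $L$ relatively ample. There are constants $C,k_0$ such that for all $s\in S$ and all $k\ge k_0$,*
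$$\operatorname*{osc}_{X_s}(\varphi_{k,s}-\varphi_s)\le C\,\log(3+|s|)\,\frac{\log k}{k^{1/(n+1)}} .$$

For example, $S$ can be the space of all smooth quintic threefolds. If $S$ is a curve and $t$ is a coordinate at a puncture, then $\log(3+|s|)$ is comparable to
$$\ell:=-\log|t|^2 .$$
So the theorem covers every algebraic polarized degeneration, maximal or not, on a disc independent of $k$.

Now fix such a degeneration. After base change it has a semistable snc model, to which we extend $L$. Let $\mathrm{Sk}$ be the essential skeleton, of dimension $m$, and let $\nu_0$ be its Lebesgue probability measure [BJ]. The degeneration is *maximal* if $m=n$. Each $x\in\mathrm{Sk}$ gives a valuation $v_x$, with $v_x(t)=1$.

A basis $\theta_1,\dots,\theta_N$ of sections of $kL$, meromorphic at $t=0$, is *valuatively independent* if
$$v_x\Big(\sum c_i\theta_i\Big)=\min_i v_x(c_i\theta_i)\qquad\text{for all }x\in \mathrm{Sk},\ c_i\in\mathbb C((t)).$$
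Such bases exist for every $k$ by Blum–Liu [BL, Theorem 1.3 and the comments after it]. Truncating formal coefficients at high order preserves the property. The classical theta functions have it, and the Gross–Siebert theta functions are expected to have it.

**Theorem B.** *Let $m\ge1$, let $kL$ be relatively very ample, and let $(\theta_i)$ be valuatively independent. The function*
$$F(a)=\int_{\rm Sk}\max_i\big(a_i-v_x(\theta_i)\big)\,d\nu_0(x)-\frac1N\sum a_i$$
*has a unique minimizer $a\in\mathbb R^N$ with $\sum a_i=0$. Put $\Theta_t=(|t|^{-a_i}\theta_i)_i$. Let $A_t$ be the traceless Hermitian matrix for which $e^{A_t/2}\Theta_t$ is $\nu_t$-balanced. As $t\to0$:*

1. *$A_t=o(\ell)$.*
2. *If the degeneration is maximal, then $\Theta_t$ itself satisfies the balancing equations up to $O(1/\ell)$. Moreover $A_t$ is bounded, and its off-diagonal entries are $O(1/\ell)$.*

In the situation of [WZ] one has $a=0$ and $A_t=0$.

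**Corollary.** *Up to constants, $\ell^{-1}\varphi_{k,t}$ converges in the hybrid topology to $\varphi_k^{\rm NA}=k^{-1}\max_i(\log|\theta_i|+a_i)$. If $\varphi^{\rm NA}$ is the non-Archimedean Calabi–Yau metric and $k\ge k_0$, then*
$$0<\operatorname{osc}(\varphi_k^{\rm NA}-\varphi^{\rm NA})=\lim_{t\to0}\ell^{-1}\operatorname{osc}(\varphi_{k,t}-\varphi_t)\le Ck^{-1/(n+1)}\log k .$$

In particular, the growth in $s$ in Theorem A is optimal. The choice of measure is also essential.

**Theorem C.** *Let $n\ge2$, $X_t=\{x_0\cdots x_{n+1}+t\sum x_i^{n+2}=0\}\subset\mathbb P^{n+1}$ and $L=\mathcal O(1)$. There is $c_n>0$ such that for every large $k$, the potential $\varphi^{\rm Ch}_{k,t}$ exists for small $t\neq0$ and*
$$\lim_{t\to0}\ell^{-1}\operatorname{osc}(\varphi^{\rm Ch}_{k,t}-\varphi_t)=c_n .$$

Thus, at the level of potentials, Siebert's family version of Donaldson's theorem holds for $\nu$-balancing and fails for Chow-balancing. I do not claim that the exponent $1/(n+1)$ is sharp, or that the metric tensors converge uniformly.

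## 2. Uniform estimates

In §§2–3, $X$ denotes a fibre $X_s$ and $\Lambda=\log(3+|s|)$. Constants $c,C>0$ are independent of $s$ and $k$. We may assume $S$ connected.

Choose $r$ with $jL$ relatively very ample for all $j\ge r$, and embed the family in $\mathbb P^M\times S$ by $rL$. The fibres have degree $d=r^n(L^n)$. Put
$$\psi_{FS}=r^{-1}\log|Z|^2,\qquad k_0=(2d+n+2)r.$$

We use the following principle twice.

**(Ł)** *A nonnegative semialgebraic function on $S$ that is bounded on compact sets is at most $e^{C\Lambda}$.*

Indeed, its supremum over $\{|s|\le R\}$ is a semialgebraic function of $R$, so it grows at most polynomially.

### Projections

The $n$-cycles of degree $d+1$ in $\mathbb P^M$ form a compact family, and each misses some linear space of codimension $n+1$. Hence there are $c>0$ and a finite set of linear maps $p:\mathbb C^{M+1}\to\mathbb C^{n+1}$ such that, on each such cycle, one of them satisfies $c|Z|\le|pZ|\le|Z|$.

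Call a map $p$ of this set *admissible* if this inequality holds on $X$. It then defines a finite map $p:X\to\mathbb P^n$ of degree $d$. Put
$$\psi_p=r^{-1}\log|pZ|^2=\psi_{FS}+O(1),\qquad\omega_p=r\,dd^c\psi_p .$$

Apply this to the union of $X$ with its projective tangent space at $x$. We get an admissible $p$ with $\omega_p^n\ge c\,\mathrm{MA}(\psi_{FS})$ at $x$. The ratio of the maximum to the minimum of $\nu/\mathrm{MA}(\psi_{FS})$ is continuous and semialgebraic in $s$. Both measures have mass one, so (Ł) gives
$$\nu\le e^{C\Lambda}\max_{p\text{ admissible}}\omega_p^n.\tag{1}$$

### A sharp Bergman kernel bound

We use Berndtsson's theorem [Be]. Let $w_\tau$ be metrics on $kL$ such that $w_{\operatorname{Re}\zeta}$ is jointly psh in $(x,\zeta)$. Since $K_X$ is trivial, the norms $\|\sigma\|_\tau^2=\int|\sigma|^2e^{-w_\tau}d\nu$ have semipositive curvature. In particular $-\log\det\|\cdot\|^2_\tau$ is convex in $\tau$, and so is $\log\|\lambda\|_\tau^2$ for every nonzero linear functional $\lambda$.

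**Lemma 1.** *Let $k\ge k_0$, let $p$ be admissible, let $\psi$ be smooth and psh, and let $n+1<\kappa\le k/r$. Put*
$$w=\kappa r\psi_p+(k-\kappa r)\psi,\qquad b=\frac{(\kappa-1)\cdots(\kappa-n)}{n!}.$$
*Let $(\sigma_i)$ be an orthonormal basis for $\int|\sigma|^2e^{-w}d\nu$. Off the ramification locus of $p$, define $\rho$ by $\sum|\sigma_i|^2e^{-w}\nu=\rho\, b\,\omega_p^n$. Then*
$$\rho\ge1,\qquad dd^c\log\sum|\sigma_i|^2\ge(\kappa-n-1)\rho^{-1}\omega_p .$$

*Proof.* We follow the method of Berndtsson–Lempert [BeL]. By continuity it suffices to work at a point $x$ for which $p(x)$ is a regular value. Choose unitary coordinates $pZ=(Y_0,Y')$ with $Y'(x)=0$. Put $z=Y'/Y_0$ and
$$w_\tau=\kappa\log(|Y_0|^2+e^\tau|Y'|^2)+(k-\kappa r)\psi .$$
In a suitable frame near $x$, a section $\sigma$ is a holomorphic function $f$ with
$$|\sigma|^2e^{-w_\tau}\nu=|f|^2(1+e^\tau|z|^2)^{-\kappa}g(z)\,(dd^c|z|^2)^n,$$
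where $g$ is smooth and $g(0)=1$.

Consider $\lambda_0(\sigma)=f(0)$ and $\lambda_1(\sigma)=\partial_1f(0)+\gamma f(0)$, for a fixed $\gamma\in\mathbb C$. Cauchy's estimates on $\{|z|^2\le e^{-\tau}\}$ show that $\log\|\lambda_j\|_\tau^2-(n+j)\tau$ is bounded above as $\tau\to+\infty$. Being convex, this function is nonincreasing.

There is a section $\sigma$ with $f=z_1^j+O(|z|^{j+1})$ that vanishes to second order at the other $d-1$ points of the fibre of $p$. To get it, multiply the squares of $d-1$ hyperplane sections by a suitable section of the very ample bundle $(k-2r(d-1))L$. Substitute $z=e^{-\tau/2}y$ near each point of the fibre. Since $\kappa>n+1$, dominated convergence gives
$$e^{(n+j)\tau}\|\sigma\|_\tau^2\longrightarrow\int_{\mathbb C^n}\frac{|y_1|^{2j}\,(dd^c|y|^2)^n}{(1+|y|^2)^{\kappa}}=\frac1{b\,(\kappa-n-1)^j}.$$
As $\lambda_j(\sigma)=1$, monotonicity yields $\|\lambda_j\|_0^2\ge b(\kappa-n-1)^j$.

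Finally, $\|\lambda_0\|^2_0=\rho(x)b$ and
$$\partial_1\bar\partial_1\log\sum|f_i|^2\,(0)=\min_\gamma\|\lambda_1\|_0^2\big/\|\lambda_0\|_0^2 .$$
The unit direction $\partial_1$ was arbitrary. ∎

For a metric $\psi$, let $H(\psi)$ be the Hermitian form $\int|\sigma|^2e^{-k\psi}d\nu$. For a form $H$ with orthonormal basis $(\sigma_i)$, let $FS(H)=k^{-1}\log(N^{-1}\sum|\sigma_i|^2)$.

**Lemma 2.** *Put $\omega=\Lambda^{-1}dd^c\varphi$.*

(a) *$\operatorname{osc}(\varphi-\psi_{FS})\le C\Lambda$.*

(b) *$\int e^{-cv}d\nu\le C$ for all $\omega$-psh $v$ with $\sup v=0$.*

(c) *$\operatorname{diam}(X,\omega)\le C$.*

(d) *If $\psi=\varphi$, or $\psi=\psi_p$ with $p$ admissible, then $FS(H(\psi))\ge\psi-C(\Lambda+\log k)/k$ for $k\ge k_0$.*

Over a curve, (a) and (b) are due to Li [L1], and (c) to Li–Tosatti [LT].

*Proof.* First we bound negative powers of sections of $k_0L$. For $p$ admissible and $0\ne\sigma\in H^0(X,k_0L)$, measure $|\sigma|$ with $\psi_p$ and consider
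$$\max_X|\sigma|\Big/\max_{y\in\mathbb P^n}\min_{p^{-1}(y)}|\sigma| .$$
The supremum of this ratio over $p$ and $\sigma$ is semialgebraic in $s$. It is also bounded on compact sets. Indeed, the spaces of sections form a vector bundle by Kodaira vanishing, admissibility is a closed condition, and a nonzero limit section has no zero on a general fibre of $p$. By (Ł) the ratio is at most $e^{C\Lambda}$.

Normalize $\max|\sigma|=1$. The norm $Q(y)=\prod_{x\in p^{-1}(y)}\sigma(x)$ is a form of fixed degree on $\mathbb P^n$. It satisfies $\max|Q|\ge e^{-C\Lambda}$ and $|\sigma|\ge|Q|\circ p$. Skoda's inequality on $\mathbb P^n$ gives $\int|\sigma|^{-2\varepsilon}\omega_p^n\le e^{C\Lambda}$ for a fixed $\varepsilon>0$. Summing over $p$ and using (1),
$$\int|\sigma|^{-2\varepsilon}d\nu\le e^{C\Lambda}.$$

Now let $\psi=\psi_{FS}+v$ be smooth and psh, with $\sup v=v(x)=0$. Apply Lemma 1 at $x$ with $\kappa=n+2$, together with (1). This gives $\sigma\in H^0(X,k_0L)$ with $\max|\sigma|=1$ and $\int|\sigma|^2e^{-2drv}d\nu\le e^{C\Lambda}$. Hölder's inequality then gives $\int e^{-cv}d\nu\le e^{C\Lambda}$, and Jensen's inequality gives
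$$\int e^{-cv/\Lambda}d\nu\le C.\tag{2}$$
By regularization, (2) holds for all psh $\psi$ with $\sup v=0$.

We use Kołodziej's estimate in the form of [L1, §3.3]. If a probability measure satisfies a Skoda inequality with respect to a Kähler form, then the solution of the corresponding Monge–Ampère equation has oscillation bounded in terms of $n$ and the two Skoda constants. Applied to $\Lambda^{-1}dd^c\psi_{FS}$, it proves (a). Then (2) and (a) give (b).

For (c) we use an argument of Fu–Guo–Song [FGS]. Some closed ball $B$ of radius $R=\operatorname{diam}/3$ has $\nu(B)\le1/2$. Choose a smooth $f$ with $0<f\le3/2$, $f=3/2$ on $B$ and $\int f\,d\nu=1$. Solve $(\omega+dd^cv)^n=f\omega^n$. By (b) and Kołodziej's estimate, $\operatorname{osc}v\le C$. On $B$ the AM–GM inequality gives $\Delta v\ge c$. Ricci-flatness gives $\Delta\operatorname{dist}^2\le4n$ weakly, for the distance to the centre. The maximum principle for $v-c\operatorname{dist}^2/4n$ yields $R^2\le C$.

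For (d), take $\kappa=n+2$ in Lemma 1. By (a), $\operatorname{osc}(w-k\psi)\le C\Lambda$. So (1) shows that an $H(\psi)$-orthonormal basis satisfies $\sum|\sigma_i|^2e^{-k\psi}\ge e^{-C\Lambda}$. ∎

## 3. Proof of Theorem A

Put $u=(\varphi_k-\varphi)/\Lambda$, normalized by $\int u\,d\nu=0$. It is $\omega$-psh. Set
$$D=\operatorname{osc}u,\qquad\mu=\mathrm{MA}(\varphi_k),\qquad I=\int u\,(d\nu-d\mu).$$

Let $E(\psi,\psi')$ be the Monge–Ampère energy, the primitive of $\mathrm{MA}$. We use these standard facts [BBGZ]:

- $\int(\psi-\psi')\mathrm{MA}(\psi)\le E(\psi,\psi')\le\int(\psi-\psi')\mathrm{MA}(\psi')$.
- $E$ is convex along psh paths and affine along weak geodesics.
- $\Lambda I\le-(n+1)E(\varphi_k,\varphi)$. This is Aubin's inequality $I\le(n+1)J$.

### Step 1: an almost balanced reference

Fix an admissible $p$. Put $H_0=H(\psi_p)$ and $\Phi=FS(H_0)$, and let $\beta=e^{k(\Phi-\psi_p)}\nu$. This is a probability measure.

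Apply Lemma 1 with $\kappa=k/r$. Riemann–Roch gives $N/(bd)=1+O(1/k)$. Hence $\int\rho\,\mathrm{MA}(\psi_p)\le1+C/k$, and each of $\beta$, $\mathrm{MA}(\psi_p)$ and $\mathrm{MA}(\Phi)$ dominates
$$(1-C/k)\,\rho^{-n}\,\mathrm{MA}(\psi_p).$$
By Jensen's inequality this measure has mass at least $1-C/k$. So, in total variation,
$$\|\beta-\mathrm{MA}(\psi_p)\|+\|\beta-\mathrm{MA}(\Phi)\|\le C/k.\tag{3}$$

### Step 2: the energy estimate

We make the comparison of [BBGZ, §7] quantitative. Put $\operatorname{vol}H=(kN)^{-1}\log(\det H_0/\det H)$. The balanced form $H_b=H(\varphi_k)$ satisfies $FS(H_b)=\varphi_k$. It maximizes $\operatorname{vol}H-\int(FS(H)-\varphi)\,d\nu$ by [D2]. Jensen's inequality gives $\int(FS(H(\varphi))-\varphi)\,d\nu\le0$, so
$$\operatorname{vol}H_b\ge\operatorname{vol}H(\varphi).\tag{4}$$

Let $\psi_\tau$ be the weak geodesic from $\psi_p$ to $\varphi$. Its initial velocity $\dot\psi$ lies between the infimum and the supremum of $\varphi-\psi_p$. We have $\tau E(\varphi,\psi_p)\le\int(\psi_\tau-\psi_p)\mathrm{MA}(\psi_p)$, so $E(\varphi,\psi_p)\le\int\dot\psi\,\mathrm{MA}(\psi_p)$. By Berndtsson's theorem, which extends to bounded psh paths by regularization, $\operatorname{vol}H(\psi_\tau)$ is convex. Its initial slope is $\int\dot\psi\,d\beta$. By (3) and Lemma 2(a),
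$$\operatorname{vol}H(\varphi)\ge E(\varphi,\psi_p)-C\Lambda/k.\tag{5}$$

Next choose an $H_0$-orthonormal and $H_b$-orthogonal basis, with $H_b(\sigma_i)=e^{-k\lambda_i}$. The $\lambda_i$ lie between the infimum and the supremum of $\varphi_k-\psi_p$. The psh path $k^{-1}\log(N^{-1}\sum e^{k\tau\lambda_i}|\sigma_i|^2)$ joins $\Phi$ to $\varphi_k$. Its initial velocity $g=\sum\lambda_i|\sigma_i|^2/\sum|\sigma_i|^2$ satisfies $\int g\,d\beta=\operatorname{vol}H_b$. Convexity of $E$ and (3) give
$$E(\varphi_k,\Phi)\ge\int g\,\mathrm{MA}(\Phi)\ge\operatorname{vol}H_b-C\Lambda(1+D)/k.\tag{6}$$

Lemma 2(d) gives $E(\Phi,\psi_p)\ge-C(\Lambda+\log k)/k$. Adding this to (4)–(6) bounds $E(\varphi_k,\varphi)$ from below, and yields
$$I\le C(1+D)\,k^{-1}\log k .$$
For a large constant $K$, to be fixed below, put
$$h=K\Big(\frac{1+D}k\Big)^{1/(n+1)}\log k .$$
Then $h\ge1/k$ and, with $C$ independent of $K$,
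$$I\le CK^{-n-1}h^{n+1}(\log k)^{-n}.\tag{7}$$

### Step 3: the upper bound

Let $P_\tau$ be the heat semigroup of $\omega$, with kernel $p_\tau$ relative to $\nu$. The metric is Ricci-flat and has bounded diameter. The Li–Yau heat kernel and eigenvalue bounds [LY], with Bishop–Gromov, give
$$p_\tau(x,x)-1\le C\tau^{-n}e^{-c\tau}.$$
Also $\int|\nabla u|^2d\nu\le CI$. Cauchy–Schwarz in an eigenfunction expansion gives
$$|P_hu(x)|^2\le CI\int_{2h}^\infty(p_\tau(x,x)-1)\,d\tau\le CIh^{1-n}\log(2+1/h).$$
By (7), $|P_hu|\le h/2$ if $K$ is large. Since $\Delta u\ge-C$,
$$u\le P_hu+Ch\le Ch.\tag{8}$$
The spectral theorem also gives $\int|u-P_hu|^2d\nu\le ChI$. Therefore
$$\nu\{u<-h\}\le CI/h.\tag{9}$$

### Step 4: the set $W=\{u\le-4h\}$ has measure at most $1/(2N)$

Let $\chi(u)=\min\{h,(-u-h)_+\}$. Since $-1\le\chi'\le0$, integration by parts gives $\int\chi(u)(d\mu-d\nu)\le I$. With (9), this gives
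$$\mu\{u<-2h\}\le CI/h .$$

Assume $\nu(W)>0$. Let $V$ be the regularized supremum of the $\omega$-psh functions that are $\le0$ on $W$. It is bounded and nonnegative, vanishes almost everywhere on $W$, and has Monge–Ampère measure supported on $W$ [GZ]. Since $u+4h$ is a competitor, $\Gamma:=\sup V\ge4h$.

The set $U=\{u<(h/\Gamma)V-3h\}$ satisfies $W\subset U\subset\{u<-2h\}$. The comparison principle gives
$$(h/\Gamma)^n\le\mu(U)\le CI/h .$$
By (7), $\Gamma\ge cK\log k$. Lemma 2(b), applied to $V-\Gamma$, gives $\nu(W)\le Ck^{-cK}$. Since $N\le Ck^n$, we can fix $K$ so that $\nu(W)\le1/(2N)$.

### Step 5: the lower bound

Because $FS(H_b)=\varphi_k$, every section satisfies $|\sigma|^2e^{-k\varphi_k}\le NH_b(\sigma)$ pointwise. So $W$ contributes at most half of the integral $H_b(\sigma)$. It follows that
$$H_b\le2e^{4kh\Lambda}H(\varphi).$$
Apply $FS$, which reverses order, and then Lemma 2(d). We obtain $u\ge-4h-Ck^{-1}\log k$. Together with (8),
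$$D\le C(1+D)^{1/(n+1)}\,k^{-1/(n+1)}\log k .$$
This first shows $D\le C$, and then $D\le Ck^{-1/(n+1)}\log k$. ∎

## 4. Proof of Theorem B

The skeleton has pure dimension $m$ and is connected through its codimension-one faces [NX]. In particular, $\nu_0$ has full and connected support.

### The minimizer

Put $u_a(x)=\max_i(a_i-v_x(\theta_i))$. The function $F$ is convex and invariant under adding constants. It satisfies $F(a)\ge\max a_i-N^{-1}\sum a_i-C$, so it has a minimizer. At a minimizer every index attains the maximum somewhere, since otherwise raising $a_i$ would lower $F$. Hence $a_i=\min_x(u_a(x)+v_x(\theta_i))$.

Let $a,a'$ be two minimizers. Then $u_{(a+a')/2}=(u_a+u_{a'})/2$ everywhere, so at each point they have a common maximizing index. The continuous function $u_a-u_{a'}$ therefore takes finitely many values, and is constant. Hence $a-a'$ is constant.

From now on put $g_i(x)=a_i-v_x(\theta_i)$.

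### Local description

We recall the description of $\nu_t$ from [BJ]; see also [L2, §2.2]. In snc coordinates with $t=z_0\cdots z_p$, and after multiplication by a power of $t$,
$$\Omega_t=(\text{unit})\cdot\prod z_j^{e_j}\;d\log z_1\wedge\dots\wedge d\log z_p\wedge dw,\qquad e_j\ge0 .$$
The skeleton consists of the faces on which all $e_j$ vanish.

For an $m$-face of $\mathrm{Sk}$, write $z_j=|t|^{x_j}e^{i\vartheta_j}$. In such a chart $\nu_t\le C\,dx\,d\vartheta\,|dw|^2$. For small $t$, finitely many such charts carry all but an arbitrarily small part of $\nu_t$. The distribution of $x$ tends to $\nu_0$.

Cut each $m$-face into convex chambers on which every $g_i$ is affine and the order of the $g_i$ is constant. Let $\delta(x)$ be the distance from $x$ to the boundary of its chamber. On a chamber, Taylor expansion gives
$$\theta_i=z^{\alpha_i}\big(f_i(w)+O(e^{-c\ell\delta(x)})\big),\qquad v_x(\theta_i)=\langle\alpha_i,x\rangle .\tag{10}$$

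Let $\chi_i$ be the character defined by $\alpha_i$ on the torus $\{\sum\vartheta_j=0\}$. The functions $\chi_i(\vartheta)f_i(w)$ are linearly independent. Otherwise $\sum c_if_i=0$ over a set of indices with $\alpha_i=\alpha+q_i(1,\dots,1)$, and $\sum c_it^{-q_i}\theta_i$ would violate valuative independence. This observation is from [L2, §3.2].

These functions are real-analytic. By compactness of the unit sphere, the measure of $\{|\sum c_i\chi_if_i|<\eta\}$ tends to $0$ with $\eta$, uniformly for $|c|=1$. With (10), this gives, uniformly in $c\in\mathbb C^N\setminus0$,
$$\ell^{-1}\log\Big|\sum c_i\Theta_{t,i}\Big|^2-\max_i\big(\ell^{-1}\log|c_i|^2+g_i(x)\big)\to0\quad\text{in }\nu_t\text{-measure}.\tag{11}$$

### Proof of part 1

On traceless Hermitian matrices, put
$$\Psi_t(A)=\int\log\frac{|e^{A/2}\Theta_t|^2}{|\Theta_t|^2}\,d\nu_t .$$
This function is convex along rays and is minimized at $A_t$. Suppose $|A_t|\ge\varepsilon\ell$ along a sequence. Then $A'_t=\varepsilon\ell A_t/|A_t|$ satisfies $\Psi_t(A'_t)\le0$.

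Pass to a subsequence on which $\ell^{-1}\log(e^{A'_t})_{ii}\to b_i$. Hadamard's inequality gives $\sum b_i\ge0$. Apply (11) to the rows of $e^{A_t'/2}$ and of the identity. The integrand of $\Psi_t(A_t')$ is $O(\ell)$, so
$$0\ge\lim\ell^{-1}\Psi_t(A_t')=F(a+b)-F(a)+\tfrac1N\textstyle\sum b_i .$$
Thus $\sum b_i=0$, and $b=0$ by uniqueness of the minimizer. Hence $\operatorname{tr}e^{A_t'}=e^{o(\ell)}$. This is impossible for traceless matrices of norm $\varepsilon\ell$.

### Proof of part 2

Now $m=n$, so the $f_i$ are constants. The $\chi_i$ are therefore distinct, and $g_i-g_j$ is nonconstant on every chamber for $i\ne j$. So $F$ is differentiable, and $\nabla F(a)=0$ says that each cell $\{g_i=\max_jg_j\}$ has $\nu_0$-measure $1/N$.

There is one chart for each $n$-face. By the formula for $\Omega_t$, the complement of these charts has mass $O(1/\ell)$. In the charts, $\nu_t$ is the product of $\nu_0$ and Haar measure, up to $O(1/\ell)$ in total variation.

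By (10), over the $i$-th cell the point $[\Theta_t]$ is within $O(e^{-c\ell\delta})$ of the coordinate point $\mathbf e_i$. Also $\int e^{-c\ell\delta}d\nu_0=O(1/\ell)$. Hence, uniformly for $G$ in a bounded subset of $C^1(\mathbb P^{N-1})$,
$$\int G(\Theta_t)\,d\nu_t=\frac1N\sum_iG(\mathbf e_i)+O(1/\ell).\tag{12}$$
Taking $G=z_i\bar z_j/|z|^2$ proves the first assertion.

Suppose that $|A_t|\to\infty$ along a sequence, with $B_t=A_t/|A_t|\to B$. Put
$$q(\tau,B,z)=\frac{\langle Be^{\tau B}z,z\rangle}{\langle e^{\tau B}z,z\rangle}.$$
This is nondecreasing in $\tau$, and strictly increasing unless $z$ is an eigenvector of $B$. The slope of $\Psi_t(\tau B_t)$ is $\int q(\tau,B_t,\Theta_t)\,d\nu_t$. It is $O(1/\ell)$ at $\tau=0$ by (12), and nonpositive for $\tau\le|A_t|$. So for every fixed $T$, eventually
$$\int\big(q(T,B_t,\Theta_t)-q(0,B_t,\Theta_t)\big)\,d\nu_t\le C_0/\ell,\tag{13}$$
with $C_0$ independent of $T$. Letting $t\to0$ and using (12), we see that each $\mathbf e_i$ is an eigenvector of $B$.

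Thus $B$ is diagonal, and it is not scalar. Let $J$ index its largest eigenvalue, and let $\gamma>0$ be the gap to the next one. The function $g=\max_{i\in J}g_i-\max_{i\notin J}g_i$ takes both signs. On each chamber it is affine, nonconstant and of one sign. By connectedness in codimension one, $g$ vanishes on a facet of some chamber in which it is negative.

Outside the set $\{\delta\le C/\ell\}$, which has measure $O(1/\ell)$, (10) gives $\log(|\Theta_{t,J}|^2/|\Theta_{t,J^c}|^2)=\ell g+O(1)$. Consider a slab along the facet just found. For each $R$ and all small $t$ it shows that
$$\nu_t\big\{e^{-R}\le|\Theta_{t,J}|^2/|\Theta_t|^2\le\tfrac12\big\}\ge(cR-C)/\ell,$$
with $c,C$ independent of $R$. If $T=T(R)$ is large and $t$ is small, the integrand of (13) is at least $\gamma/4$ on this set. It is nonnegative everywhere. So $\gamma(cR-C)\le4C_0$ for all $R$, a contradiction.

Hence $A_t$ is bounded. The balancing equation reads
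$$e^{-A_t}=N\int\frac{\Theta_t\Theta_t^*}{|e^{A_t/2}\Theta_t|^2}\,d\nu_t .$$
By (12), $e^{-A_t}$ is diagonal up to $O(1/\ell)$, and so is $A_t$. ∎

### Proof of the Corollary

By part 1, $\varphi_{k,t}=k^{-1}\log\max_i|\Theta_{t,i}|^2+o(\ell)$ uniformly on $X_t$, up to a constant. This gives the hybrid limit.

By [L2, Theorem 1.2], the suitably normalized potentials $\ell^{-1}\varphi_t$ converge in the $C^0$ hybrid topology to $\varphi^{\rm NA}$, whose Monge–Ampère measure is $\nu_0$. Oscillations pass to the limit because the hybrid space is proper and open over the disc. Theorem A gives the upper bound.

A non-Archimedean Fubini–Study metric has finitely supported Monge–Ampère measure [BE], whereas $\nu_0$ has no atoms. This gives the strict lower bound. ∎

## 5. Proof of Theorem C

We show that $X_0=\{x_0\cdots x_{n+1}=0\}$ is the Chow-balanced limit at every large level. Related triangulation counts for irreducible toric varieties appear in [Le].

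Let $P=\{y\in\mathbb R^{n+1}_{\ge0}:\sum y_i=k\}$. For a lattice point $\alpha\in P$ with exactly $j$ zero coordinates, put $w_\alpha=1/(j+1)$. "Symmetric" means invariant under permutations of the coordinates.

**Lemma 3.** *Let $n\ge2$ and let $k$ be large. Every nonconstant, continuous, symmetric convex function $u$ on $P$ satisfies*
$$\operatorname{avg}_Pu<\sum w_\alpha u(\alpha)\Big/\sum w_\alpha .$$

*Proof.* Identify $P$ with $k$ times the fundamental alcove of type $A_n$, and triangulate it by alcoves. Comparing $u$ with its linear interpolant gives, for the lattice-normalized measure,
$$\int_Pu\le\sum_\alpha u(\alpha)/|W_\alpha|,\tag{14}$$
with equality for constants. Here $W_\alpha$ is generated by the reflections in the $j$ facets through $\alpha$. We have $|W_\alpha|=j+1$ for $j\le1$, and $|W_\alpha|\ge2^j>j+1$ for $j\ge2$.

Average the excess $w_\alpha-1/|W_\alpha|$ over permutations. The result depends only on $j$ and $n$. It vanishes for $j\le1$ and is positive for $j\ge2$. Let $\eta$ be the probability measure proportional to it. By (14), it suffices to prove $\operatorname{avg}_Pu<\int u\,d\eta$.

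Normalize $u$ to vanish at the barycentre $o$. Then $u\ge0$, and $u>0$ at the vertices, so $\int u\,d\eta>0$. Let $Q$ be a codimension-two face, with barycentre $o_Q$. Put
$$a(\rho)=\operatorname{avg}_{y\in Q}u(\rho y+(1-\rho)o).$$
This function is convex and nonnegative, with $a(0)=0$. The average of a symmetric convex function over a simplex is at most its average over a facet. Polar coordinates about $o$ therefore give
$$\operatorname{avg}_Pu\le\int_0^1n\rho^{n-1}a(\rho)\,d\rho .$$

The interior lattice points of $Q$ span $Q'=\rho_kQ+(1-\rho_k)o_Q$, where $\rho_k=1-(n-1)/k$. All but $O(1/k)$ of $\eta$ is spread evenly over these points and their permutations. Applying (14) to $Q$ and to $Q'$ gives
$$a(1)\le C\int u\,d\eta,\qquad\operatorname{avg}_{Q'}u\le(1+C/k)\int u\,d\eta .$$
For $y\in Q$, the point $\rho y+(1-\rho)o_Q$ majorizes $\rho y+(1-\rho)o$. Hence $a(\rho_k)\le\operatorname{avg}_{Q'}u$. Altogether,
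$$\operatorname{avg}_Pu\le\frac n{n+1}a(\rho_k)+\frac Ck\,a(1)\le\Big(\frac n{n+1}+\frac Ck\Big)\int u\,d\eta.\qquad∎$$

For a cycle $Y\subset\mathbb P^{N-1}$ and a traceless Hermitian matrix $A$, let $\mathcal Z_Y(A)$ be the energy $E(\log\langle e^Az,z\rangle,\log|z|^2)$ computed on $Y$. We use the following standard facts [Z, W].

- $\mathcal Z_Y(A)$ is continuous in $(Y,A)$.
- $A$ is a critical point exactly when $e^{A/2}Y$ is Chow-balanced.
- $\mathcal Z_Y(\tau B)$ is convex in $\tau$. It is strictly convex unless the vector field of $B$ is tangent to $Y$.

**The central fibre can be balanced.** A basis of $H^0(X_0,\mathcal O(k))$ consists of the degree-$k$ monomials $x^\alpha$ having some zero exponent. Take $A=\operatorname{diag}(\lambda_\alpha)$ with $\lambda$ traceless and $\mathfrak S_{n+2}$-symmetric.

Each component of $X_0$ is toric with polytope $P$. The energy of a toric metric is minus the average of its Legendre transform, up to a constant. Therefore
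$$\mathcal Z_{X_0}(\lambda)=\operatorname{avg}_P\hat\lambda+O(1),$$
where $\hat\lambda$ is the least concave majorant of $\lambda$ on $P$.

The monomial of $\alpha\in P$ is nonzero on exactly $1/w_\alpha$ components, so $\sum w_\alpha\lambda_\alpha=0$. Suppose $\lambda\ne0$. If $\hat\lambda$ is nonconstant, Lemma 3 applied to $-\hat\lambda$ gives $\operatorname{avg}_P\hat\lambda>0$. If $\hat\lambda$ is constant, it equals $\max\lambda>0$.

By homogeneity, $\mathcal Z_{X_0}$ is proper on this space and attains its minimum at some $\lambda$. At that point the matrix of balancing integrals is diagonal, by torus invariance, and symmetric under $\mathfrak S_{n+2}$. Criticality then forces it to be scalar. So the sections $e^{\lambda_\alpha/2}x^\alpha$ embed $X_0$ as a Chow-balanced cycle $Y_0$.

**Nearby fibres.** For small $t$ the same sections form a basis on $X_t$, and the images $Y_t$ converge to $Y_0$. Let $\mathfrak h$ be the space of traceless Hermitian matrices commuting with $\mathfrak S_{n+2}$.

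Suppose the vector field of $B\in\mathfrak h$ is tangent to $Y_0$. On each component it preserves the toric boundary, so it is a toric vector field. It is $\mathfrak S_{n+1}$-invariant, so it vanishes. Since $Y_0$ is connected and spans $\mathbb P^{N-1}$, we get $B=0$.

Hence $\mathcal Z_{Y_0}>0$ on $\mathfrak h\setminus0$. By continuity, $\mathcal Z_{Y_t}|_{\mathfrak h}$ has a local minimum at some $A_t$ with $A_t\to0$. By symmetry, $A_t$ is critical among all traceless Hermitian matrices. This gives the Chow-balanced potential of $X_t$, which is unique because $X_t$ has no holomorphic vector fields. Up to a constant,
$$\varphi^{\rm Ch}_{k,t}=k^{-1}\log\sum e^{\lambda_\alpha}|x^\alpha|^2+o(1)=\log|x|^2+O_k(1).$$

So $\ell^{-1}\varphi_{k,t}^{\rm Ch}$ converges to the model metric $\psi^{\rm NA}=\max_i\log|x_i|$, which does not depend on $k$. The family is maximally degenerate. As in the proof of the Corollary, the limit in Theorem C equals
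$$c_n=\operatorname{osc}(\psi^{\rm NA}-\varphi^{\rm NA})>0.\qquad∎$$
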